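\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Pluricanonical maps in positive characteristic]
{Bicanonical and tricanonical maps of surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}

\begin{document}
\begin{abstract}
We determine the characteristics in which two classical theorems on
surfaces of general type hold. Xiao's theorem on the generic finiteness
of the bicanonical map is true in characteristic $p$ if and only if
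$p\neq 2,3$. Bombieri's list of the non-birational $m$-canonical maps,
$m\geq 3$, is complete if and only if $p\neq 2$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $S$ be a minimal surface of general type over an algebraically
closed field $k$, and let $\varphi_m$ be its $m$-canonical map. Over
the complex numbers, Xiao \cite{X} proved that $\varphi_2$ is
generically finite as soon as $P_2(S)>2$. By Bombieri's theorem
\cite{Bo}, completed in \cite{Mi} and \cite{BC}, the map $\varphi_m$ is
birational for $m\geq 3$, apart from two families of surfaces. We
decide for which primes these statements remain true when $k$ has
characteristic $p>0$.

\begin{thm}\label{T:bi}
\begin{enumerate}
\item[(1)] If $p\geq 5$, then $\varphi_2$ is generically finite if and
only if $P_2(S)>2$.
\item[(2)] The same holds for $p=3$, except possibly if $K_S^2=2$,
$p_g(S)=0$ and ${\rm Pic}(S)$ has an element of order two.
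\item[(3)] For $p=2$ and for $p=3$ there are surfaces with $K_S^2=2$ and
$P_2(S)=3$ whose bicanonical image is a curve.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:tri}
\begin{enumerate}
\item[(1)] If $p\neq 2$ and $m\geq 3$, then $\varphi_m$ is birational,
unless $(K_S^2,p_g(S))=(1,2)$ and $m\leq 4$, or $(K_S^2,p_g(S))=(2,3)$
and $m=3$.
\item[(2)] For $p=2$ there are surfaces with
$K_S^2=p_g(S)=\chi(\sO_S)=1$ for which neither $\varphi_3$ nor
$\varphi_4$ is birational.
\end{enumerate}
\end{thm}

Ekedahl \cite{Ek} and Shepherd-Barron \cite{SB} carried Bombieri's
results over to characteristic $p$ for $m\geq5$, for $m=4$ and
$K_S^2\geq 2$, and for $m=3$ and $K_S^2\geq 3$ (see also \cite{CFHR}
and the survey \cite{L2}, 8.1). The bicanonical system is studied in
\cite{SB} and \cite{En} under lower bounds on $K_S^2$. Our proofs cover
all values of $K_S^2$, but the new content concerns $K_S^2\leq 2$, in
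particular numerical Godeaux and Campedelli surfaces. As far as we
know, these cases were open. They include surfaces with non-reduced
Picard scheme, and all three counterexamples occur among them.

The main tool is Ekedahl's vanishing theorem. As in the proof of Xiao's
theorem by Chen and Viehweg \cite{CV}, vanishing serves to lift
sections from the members of a pencil. That proof also needs the
vanishing of $H^1$ for torsion sheaves, which is not available here. We
replace it by a computation with cubes on the base scheme of the
pencil, and this singles out the prime $3$. Sections 1 and 2 prove the
positive statements, and Section 3 contains the counterexamples. We do
not classify the exceptions in characteristic $2$.\\

We write $X$ for the canonical model of $S$, and $K$ for the canonical
divisor of $S$ or of $X$. An invertible sheaf on $X$ has the same
cohomology as its pullback to $S$. We put $\chi=\chi(\sO_S)$ and
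$P_m=h^0(mK)$. Linear and numerical equivalence are written $\sim$ and
$\equiv$. A pencil is a dominant rational map from $S$ to a smooth
curve $B$ such that $k(B)$ is algebraically closed in $k(S)$. Its
general member $F$ is integral. If a linear system of dimension
$r\geq1$ is composed with the pencil, its moving part is numerically
$aF$ with $a\geq r$, and $a=r$ implies $B=\bP^1$.

\section{\bf Proof of Theorem \ref{T:bi}, (1) and (2)}

We rely on the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] {\rm (\cite{Ek}, II.1.7; see \cite{L2}, Theorem 8.3)} If
$L\equiv iK$ with $i\geq 1$, then $H^1(S,\sO_S(-L))=0$, except possibly
for $p=2$ and $i=1$.
\item[(ii)] {\rm (\cite{L1}, Theorem 2.1)} $K^2\geq 2p_g-4$.
\item[(iii)] {\rm (\cite{GSZ})} $\chi\geq 1$.
\end{enumerate}
\end{thm}

{\em In Sections 1 and 2 we assume $p\neq 2$.} For $L\equiv mK$ and
$m\geq 2$ one then has
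\begin{equation}\label{RR}
H^1(L)=H^2(L)=0,\qquad h^0(L)=\chi+\tbinom m2K^2 .
\end{equation}

\begin{lem}\label{L:alt}
Let $C$ be the divisor of a non-zero $s\in H^0(K)$. Multiplication by
$s$ defines an alternating form
$\beta_s:H^1(\sO_S)\to H^1(K)=H^1(\sO_S)^\vee$, depending linearly on
$s$, and
$$h^0(K|_C)=p_g-1+\dim\ker\beta_s.$$
\end{lem}
\begin{proof}
The cup product on $H^1(\sO_S)$ is skew-symmetric, hence alternating.
The formula follows from the restriction sequence of $C$.
\end{proof}

\begin{lem}\label{L:pencil}
The general member $F$ of a pencil satisfies $K\cdot F\geq 2$, unless
$K^2=1$, $p_g=2$ and $\chi=3$.
\end{lem}
\begin{proof}
One has $F^2\geq0$ and $K\cdot F>0$. If $K\cdot F=1$, then $F^2$ is odd,
and the index theorem gives $K^2=F^2=1$ and $F\equiv K$. Having a base
point, the pencil is rational. So $h^0(2F)\geq 3$, and (\ref{RR}) yields
$\chi\geq 2$ and $p_g\geq 1$.

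A canonical curve $C\subset X$ is integral of arithmetic genus $2$. The
curve $F$ misses the singular points of $X$ and has degree one on $C$,
so $h^0(F|_C)\leq 1$. Hence $|F-C|\neq\emptyset$, that is $F\sim K$.
By \ref{known}, (ii), $p_g=2$. If $\chi=2$, then $h^1(\sO_S)=1$, and
\ref{L:alt} gives the impossible value $h^0(K|_C)=2$.
\end{proof}

Let $\sigma$ be an involution of $S$ with $\nu$ isolated fixed points,
and let $\rho\geq0$ be the degree of $K$ on its fixed curve. Denote by
$t_m$ the alternating sum of the integers
$\dim H^i(mK)^+-\dim H^i(mK)^-$. The Lefschetz formula \cite{Do} takes
the following form, familiar from the complex case (see for example
\cite{CCM}).

\begin{lem}\label{L:trace}
One has $4t_m=\nu+(-1)^m(2m-1)\rho$, and
$t_0=2\chi(\sO_{S/\sigma})-\chi$.
\end{lem}
\begin{proof}
An isolated fixed point contributes $\frac14$. A fixed curve $R$
contributes
$$(-1)^m\Big(\frac{mK\cdot R+\chi(\sO_R)}2+\frac{R^2}4\Big)
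=(-1)^m\,\frac{(2m-1)K\cdot R}{4}.$$
The second formula holds since $H^i(\sO_S)^+=H^i(\sO_{S/\sigma})$.
\end{proof}

\begin{prop}\label{P:red}
Assume that $P_2\geq 3$ and that $|2K|$ is composed with a pencil, with
general member $F$. Then $K^2=2$, $\chi=1$, $2K\sim 2F$ and $h^0(F)=2$.
\end{prop}
\begin{proof}
Write $2K\equiv aF+Z$, where $Z$ is the fixed part and
$a\geq K^2+\chi-1\geq 2$. Then $2K^2\geq aK\cdot F$, which excludes the
exception in \ref{L:pencil}. Hence
$$K\cdot F=2,\qquad \chi=1,\qquad a=K^2,\qquad K\cdot Z=0,$$
and the pencil is rational. If $F^2>0$, parity and the index theorem
give $F^2=K^2=2$ and $F\equiv K$. Then $Z=0$, and $h^0(2F)=3$ implies
$h^0(F)=2$, as asserted.

Suppose that $F^2=0$. The generic fibre of $S\to\bP^1$ is then a curve
$y^2=h(x)$ of arithmetic genus $2$. Its involution $y\mapsto -y$ extends
to an involution $\sigma$ of $S$. Restriction to the generic fibre
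shows that $\sigma$ acts as $-1$ on $H^0(K)$ and as $+1$ on $H^0(2K)$.
So $t_2=K^2+1$. The quotient is a rational surface with at most nodes,
so $t_0=1$. Now \ref{L:trace} gives $\rho=K^2$, $\nu=K^2+4$ and
$t_3=1-K^2$. As $P_3=3K^2+1$, we find
$$\dim H^0(3K)^+=K^2+1=a+1.$$
On the generic fibre the invariant tricanonical forms are the multiples
of $y\,(dx/y)^3$. Hence $H^0(3K)^+$ is composed with the pencil, and a
non-zero $z\in H^0(3K)^+$ vanishes on a sum $F_1+\cdots+F_a$ of fibres.
Let $g\in H^0(2K)$ have divisor $F_1+\cdots+F_a+Z$. The $2$-form $z/g$
has poles at most along $(-2)$-curves, so it is regular. It is non-zero
and invariant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bi}, (1) and (2)]
If $P_2\leq2$, the map $\varphi_2$ is not generically finite. So let
$S$ be as in \ref{P:red}. We have to show that $F\not\sim K$, that
$p_g=0$ and that $p=3$. Let $x_0,x_1$ be a basis of $H^0(F)$ and let
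$b$ be the base scheme, of length two. For every divisor $L$ there is a
Koszul sequence
\begin{equation}\label{Kos}
0\longrightarrow\sO_S(L-2F)\longrightarrow\sO_S(L-F)^{\oplus2}
\longrightarrow\sI_b(L)\longrightarrow0 .
\end{equation}

\begin{claim}\label{C:U}
The image $U$ of $H^0(3K)\to H^0(3K|_b)$ is one-dimensional. For each
$C\in|F|$ and each $v\in H^0(K|_C)$ it contains $v^3|_b$.
\end{claim}
\begin{proof}
For $L=3K\sim K+2F$, (\ref{Kos}) and (\ref{RR}) give
$H^1(\sI_b(3K))\cong H^2(K)=k$. Since $H^1(3K)=0$, the space $U$ has
codimension one. Since $H^1(3K-F)=0$, the section $v^3$ lifts to $S$.
\end{proof}

\begin{claim}\label{C:pg}
$F\not\sim K$ and $p_g=h^1(\sO_S)=0$.
\end{claim}
\begin{proof}
If $F\sim K$, then $p_g=h^1(\sO_S)=2$. The alternating forms on a plane
form a line, so $\beta_s=0$ for some $s\neq0$. For $C=\dv(s)$ we get
$h^0(K|_C)=3$. By \ref{known}, (i), $h^0(\sO_C)=1$. The sequence
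$$0\longrightarrow\sO_C\longrightarrow\sO_C(K)\longrightarrow\sO_b(K)
\longrightarrow0$$
shows that $H^0(K|_C)\to H^0(K|_b)$ is onto. Then so is
$H^0(3K|_C)\to H^0(3K|_b)$. As all sections of $3K|_C$ lift to $S$, this
contradicts \ref{C:U}.

For $p_g$ we argue as in \cite{CV}, Section 1. A divisor $D\in|K|$ would
satisfy $2D=F_1+F_2$ with $F_i\in|F|$. Since $D\not\sim F$, the $F_i$
are distinct, so they have no common component. Thus $F_1$ is divisible
by two, whereas $F_1^2=2$.
\end{proof}

\begin{claim}\label{C:ext}
Every element of $H^0(K|_b)$ extends to a section of $K|_C$ for some
$C\in|F|$.
\end{claim}
\begin{proof}
Riemann-Roch gives $h^1(K-F)=h^1(F)=1$. Since $H^1(K)=0$, the sequence
(\ref{Kos}) provides a non-zero $w\in H^0(\sI_b(K+F))$. Near $b$ write
$w=g_0x_0+g_1x_1$ with local sections $g_i$ of $\sO_S(K)$.

For $t=(t_0,t_1)\neq0$ let $C_t$ be the curve $t_1x_0=t_0x_1$. On $C_t$
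one has $x_i=t_iy$ for a section $y$ of $F|_{C_t}$ with divisor $b$. So
$w_t=w/y$ is a section of $K|_{C_t}$, and
$w_t|_b=(t_0g_0+t_1g_1)|_b$. If this is zero, then $w_t/y$ is a section
of $(K-F)|_{C_t}$. This sheaf has no non-zero sections, because
$H^0(K-F)=H^1(K-2F)=0$. So $w$ vanishes on $C_t$, contrary to $p_g=0$.
The linear map $t\mapsto w_t|_b$ is therefore injective, hence
bijective.
\end{proof}

Trivialize $\sO_S(K)$ along $b$. By \ref{C:U} and \ref{C:ext} the cubes
in the algebra $H^0(\sO_b)$ span a line. This rules out $k\times k$. So
the algebra is $k[\epsilon]/(\epsilon^2)$, and $(1+\epsilon)^3=
1+3\epsilon$ is a multiple of $1$. Thus $p=3$.
\end{proof}

\section{\bf Proof of Theorem \ref{T:tri}, (1)}

We first reduce to triple covers of del Pezzo surfaces. These are always
anticanonically embedded and may have rational double points.

\begin{prop}\label{P:dP}
Let $m\geq3$, and assume that $\varphi_m$ is not birational and is not
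one of the exceptions in \ref{T:tri}, (1). Then $m=3$, $\chi=1$,
$K^2\leq2$, and $\varphi_3$ is a finite morphism of degree $3$ from $X$
onto a del Pezzo surface of degree $3K^2$.
\end{prop}
\begin{proof}
If $|mK|$ is composed with a pencil, then
$mK^2\geq\binom m2K^2\,(K\cdot F)$. So $m=3$ and $K\cdot F=1$, an
exceptional case by \ref{L:pencil}. Hence $\varphi_m$ has finite degree
$d\geq2$ onto a surface $W\subset\bP^N$ of degree $\delta$, where
$N=P_m-1$.

Assume that $d=2$. The covering involution acts on $H^0(mK)$ as a
scalar, so $t_m=\pm P_m$. We use \ref{L:trace} and the inequality
$\nu+3\rho=4t_2\leq4P_2$. For $m$ odd, $t_m\leq t_2<P_m$. Hence
$4P_m=(2m-1)\rho-\nu$, and $3P_m\leq(2m-1)P_2$. For $m$ even,
$t_m=P_m$. Hence $(2m-4)\rho\geq4(P_m-P_2)$, that is
$\rho\geq(m+1)K^2$, and $3(m+1)K^2\leq4P_2$. In both cases (\ref{RR})
and \ref{known}, (ii), give
$$(3m-1)K^2\leq4\chi\leq4p_g+4\leq2K^2+12 .$$
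Besides the exceptional cases, the only solution is $m=3$, $K^2=1$,
$\chi=2$. There the first inequality is an equality, which forces
$\nu=0$ and $\rho=4$. Then $t_0=-1$, although $t_0\equiv\chi \pmod 2$.

So $d\geq3$, and
$$\tbinom m2K^2-1\leq N-1\leq\delta\leq\tfrac13m^2K^2 .$$
Either $m=4$, $K^2=1$ and $\delta=N-1=5$, or $m=3$ and
$\delta\leq3K^2\leq N$. In particular $m\leq4$, so by assumption the
exception in \ref{L:pencil} does not occur.

Suppose that $\delta=N-1$. The inequalities exclude $\delta=1$ and
$\delta=4$, so $W$ is a rational normal scroll, possibly a cone
\cite{EH}. Some hyperplane section contains two moving lines, and even
three if $\delta=5$. For $K^2=1$, Lemma \ref{L:pencil} then gives
$m\geq4$, and $m\geq6$ if $\delta=5$, which is absurd.

For $K^2\geq2$ one has $m=d=3$, since $4\delta>9K^2$. Pass to a blowing
up of $S$ on which $\varphi_3$ and the ruling are morphisms. Write the
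pullback of $3K$ as $M+Z$, with $M$ the moving part, and let $F$ be the
pullback of a line of the ruling. Then $F^2=0$, $M\cdot F=3$ and
$M^2=3\delta\geq9K^2-3\geq15$. From
$$M\cdot Z+3K\cdot Z=9K^2-M^2\leq3$$
we get $M\cdot Z\leq3$ and $Z^2=3K\cdot Z-M\cdot Z\geq-3$. For
$n=K\cdot F-1\geq1$ the divisor $Z-nM$ is orthogonal to $F$. The index
theorem yields the contradiction
$$Z^2\leq2nM\cdot Z-n^2M^2\leq6n-15n^2\leq-9 .$$

There remains $\delta=N=3K^2$. Then $m=d=3$, $\chi=1$, and $|3K|$ is
base point free because $d\delta=9K^2$. By \cite{Na}, Theorem 8, a
non-degenerate surface of degree $N$ in $\bP^N$ is an external
projection of a surface of minimal degree, a cone over an elliptic
curve, or a del Pezzo surface. The first case is impossible, since $X$
is normal and $|3K|$ is complete. In the second case the lines give a
pencil with $K\cdot F=1$. So $W$ is a del Pezzo surface, of degree $3$,
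$6$ or $9$. In degree $9$ it is $\bP^2$. The pullback $L$ of a line then
satisfies $L\equiv K$ and $h^0(2L)\geq6$, while (\ref{RR}) gives
$h^0(2L)=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tri}, (1)]
By \ref{P:dP} we have to exclude the following situation.

\begin{setup}\label{ass}
$\chi=1$, $K^2\leq2$, and the tricanonical map is a finite morphism
$\pi:X\to W$ of degree $3$ onto a del Pezzo surface. Its hyperplane
class $H=-K_W$ satisfies $\pi^*H\sim3K$.
\end{setup}

The sheaf $\sA=\pi_*\sO_X(2K)$ is reflexive of rank $3$, and
$h^0(\sA)=K^2+1$. Since $K-\pi^*K_W\sim4K$, duality for $\pi$ provides a
symmetric pairing
$$(\ ,\ ):\sA\otimes\sA\longrightarrow\pi_*\omega_{X/W}
\longrightarrow\sO_W$$
which identifies $\sA$ with its dual. This does not require $\pi$ to be
separable. On $H^0(\sA)$ we obtain a $k$-valued symmetric form $q$.

\begin{claim}\label{C:1}
If $K^2=2$, then $q$ is degenerate.
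\end{claim}
\begin{proof}
Otherwise $\sA=H^0(\sA)\otimes\sO_W$. So $\pi$ is flat, and $|2K|$
defines a finite morphism $\varphi_2:X\to\bP^2$, of degree $8$ and thus
separable. Moreover $p_g=0$, as otherwise all quotients of bicanonical
sections would lie in $k(W)$. A general $D=\dv(s)\in|2K|$ is integral,
and $H^0(3K)\cong H^0(\omega_D)$ because $H^0(K)=H^1(K)=0$. So $\pi|_D$
is the canonical map of $D$.

Let $w\in W$. The scheme $D\cap\pi^{-1}(w)$ has length at least two if
and only if the non-zero element $s(w)$ of
$\sA(w)=H^0(2K|_{\pi^{-1}(w)})$ is killed by the maximal ideal of some
$x\in\pi^{-1}(w)$. By duality this means that $(s,\ )$ is proportional
to the evaluation at $x$. In other words, $x$ lies in the fibre of
$\varphi_2$ over the point given by $q(s,\ )$. This fibre is finite and
non-empty. So the canonical map of $D$ is birational but is not an
embedding. For an integral Gorenstein curve of genus at least two,
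however, it is an embedding or has degree two (\cite{Ha}, Theorem 1.6).
\end{proof}

\begin{claim}\label{C:2}
The case $K^2=2$ does not occur.
\end{claim}
\begin{proof}
We first find $s_0,s_1\in H^0(2K)$ such that $\psi=s_0/s_1$ is a
non-constant element of $k(W)$. Let $V$ be the $k(W)$-span of $H^0(\sA)$
in the generic fibre of $\sA$. By \ref{C:1} the pairing is degenerate on
$V$, so $\dim V\leq2$. If $\dim V=1$, any two independent sections will
do. If $\dim V=2$, the pairing has rank one on $V$. Then $q$ has a
two-dimensional radical, which lies in the one-dimensional radical of
$V$, and we take a basis of it.

The minimal resolution of $W$ is the blowing up of $\bP^2$ in three
points, possibly infinitely near. The lines through a centre lying in
$\bP^2$ itself give a pencil of conics on $W$. Let $c$ be a general one
and $F=\pi^*c$. Then $K\cdot F=2$, so $F$ is integral by
\ref{L:pencil}. Since $c$ spans a plane in $\bP^6$, one has
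$h^0(3K-F)\geq4$. By (\ref{RR}),
\begin{equation}\label{notK}
F\mbox{ is not a Cartier divisor on $X$ with }F\equiv K.
\end{equation}
By parity and the index theorem, the strict transform of $F$ on $S$
therefore has square zero. It defines a fibration of genus $2$.

The generic fibre $F_\eta$ is a regular curve, of degree $3$ over the
generic conic. The pullback $G$ of a rational point of that conic is
base point free, and $2G\sim3K_{F_\eta}$. As
$h^0(G)=h^0(K_{F_\eta})=2$, freeness implies
\begin{equation}\label{noG}
|2K_{F_\eta}-G|=|G-K_{F_\eta}|=\emptyset .
\end{equation}
The poles of $\psi$ are bounded by $\dv(s_1)$. So (\ref{noG}) shows that
$\psi$ is constant on the conics of the pencil.

This cannot hold for two different pencils of lines. Hence the three
centres form a chain of infinitely near points. In this case $H\sim3c$
on $W$, and the pencil has exactly one base point $o$, of type $A_2$.
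The polar divisor of $\psi$ contains a member $c_0$ of the pencil, so
$\dv(s_1)=\pi^*c_0+E$ with $E\geq0$. Then $3E\sim3K$, and
$3E=\pi^*H_0$ for a hyperplane section $H_0$.

If $o\notin H_0$, then $F\sim2K-E$ is Cartier along $\pi^{-1}(o)$. It is
Cartier elsewhere, since it moves there without base points. As
$3F\sim3K$, this contradicts (\ref{notK}). If $o\in H_0$, consider
$3\dv(s_1)=\pi^*(3c_0+H_0)$. The hyperplane section $3c_0$ cuts out $2o$
on the generic conic, so $3c_0+H_0$ cuts out at least $3o$. Thus $s_1$
vanishes on the pullback of $o$ to $F_\eta$, contradicting (\ref{noG}).
\end{proof}

From now on $K^2=1$, so $W$ is a cubic surface.

\begin{claim}\label{C:3}
$p_g=h^1(\sO_S)=0$, and no member of $|2K|$ is the pullback of a smooth
conic.
\end{claim}
\begin{proof}
By \ref{L:pencil}, $p_g\leq1$. If $p_g=h^1(\sO_S)=1$, the canonical curve
$C\subset X$ is integral, and \ref{L:alt} gives $K|_C\sim x$ for a smooth
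point $x$ of $C$. Then $x$ is a base point of $3K|_C\sim K_C+x$, although
$|3K|$ is free. Finally, if $2K\sim\pi^*c$ for a smooth conic $c$, then
$K\sim\pi^*(H-c)$ is effective.
\end{proof}

\begin{claim}\label{C:4}
Some non-zero section $s$ of $\sA$ vanishes along a line $e\subset W$.
\end{claim}
\begin{proof}
Suppose that $q$ is non-degenerate. Then $\sA=\sO_W^{\oplus2}\oplus\sL$,
where $\sL$ is a self-dual reflexive sheaf of rank one without
sections. It defines a connected double cover $W'\to W$, \'etale in
codimension one. The normalized pullback $X'\to X$ has the same
properties, since $\deg\pi$ is odd. As $p\neq2$, both $W'$ and $X'$ are
Gorenstein and log terminal (\cite{Ko}, 2.43), so they have only
rational double points. Thus $W'$ is a del Pezzo surface of degree $6$
and $X'$ is a canonical model with $K_{X'}^2=2$. The reflexive pullback
of $\sA$ to $W'$ is trivial, so $P_2(X')=3$ and $\chi(\sO_{X'})=1$. Then
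$P_3(X')=7=h^0(-K_{W'})$, and $X'\to W'$ is as in \ref{ass}. This
contradicts \ref{C:2}.

So $H^0(\sA)$ has a basis $s,s'$ with $s$ in the radical of $q$. Assume
that $s$ has only finitely many zeros, and remove these and the
singular points from $W$. The sections $s$ and $s'$ are generically
independent, as otherwise $s'/s$ would be regular, hence constant. An
isotropic subspace of the generic fibre has dimension at most one, so
$q(s',s')\neq0$. The orthogonal complement of $s'$ is an orthogonal
bundle of rank two with the nowhere vanishing isotropic section $s$.
Locally it has a unique isotropic section $s''$ with $(s,s'')=1$. These
glue to a third independent section of the reflexive sheaf $\sA$, which
is impossible.

Hence $s$ vanishes along an irreducible curve $e$. From
$\pi^*e\leq\dv(s)$ we get $\deg e=K\cdot\pi^*e\leq2$, and $e$ is a line
by \ref{C:3}.
\end{proof}

Write $D=\dv(s)=E+E'$ with $E=\pi^*e$. Both $E$ and $E'$ have canonical
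degree one, so they are integral. By \ref{C:3},
$H^0(3K)\cong H^0(\omega_D)$, a space of dimension $4$.

Suppose that $E\neq E'$, and let $l>0$ be the length of $E\cap E'$.
Adjunction gives
$$2p_a(E)-2+l=3=2p_a(E')-2+l.$$
The sections of $\omega_D$ vanishing on $E$ form the space
$H^0(\omega_{E'})$. As $E$ is mapped onto a line, we find
$p_a(E')=p_a(E)=2$. Hence
$H^0(\omega_D)=H^0(\omega_E)\oplus H^0(\omega_{E'})$, and $E\cap E'$ lies
in the base locus of $|3K|$, a contradiction.

So $D=\pi^*(2e)$, and $\sO_W(2e)\subset\sA$. A general hyperplane section
$\Gamma$ of $W$ is a smooth elliptic curve. By \ref{known}, (i),
$H^1(\sA(-H))=H^1(-K)=0$, so $H^0(\sA)\cong H^0(\sA|_\Gamma)$. This
two-dimensional space must coincide with $H^0(\sO_\Gamma(2e))$. Thus $s$
and $s'$ are proportional along every general $\Gamma$, and
$s'/s\in k(W)$. Therefore $|2K|$ is the pullback of a pencil of curves of
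degree two on $W$. Since $W$ contains only finitely many lines, the
general one is a smooth conic. This contradicts \ref{C:3}.
\end{proof}

\section{\bf Examples in characteristic $2$ and $3$}

The first two examples prove Theorem \ref{T:bi}, (3), and the last one
proves Theorem \ref{T:tri}, (2). We start with a wild version of the
Campedelli surfaces with quaternion fundamental group, due to Reid and
Beauville in characteristic zero (see \cite{Be}).

\begin{exmp}\label{E:Q8}
Let $p=2$. The quaternion group $G$ acts on $\bP^7$ by permuting
coordinates $x_g$, $g\in G$, through left multiplication. Let $h$ run
through representatives of the four cosets of $\{\pm1\}$, including
$h=1$, and put $y_h=x_h+x_{-h}$. For a quadratic form $q$ in the $y_h$,
let $q_h$ be its translate by $h$. The equations
$$\sum_hy_h=0,\qquad x_hx_{-h}=x_h^2+y_hx_h=q_h$$
define a $G$-invariant surface $Y$, finite over the plane $\sum y_h=0$.
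At a fixed point of $-1$ all $y_h$ vanish, hence so do all $x_h$. So
there is no such point, and $G$ acts freely on $Y$.

Over a point $P$ of the plane, $Y$ is smooth if the forms
$\theta_h=\sqrt{q_h(P)}\,dy_h+dq_h$, for those $h$ with $y_h(P)=0$, are
independent. There are at most two such $h$. Choose $q$ such that its
restriction to the line $y_1=0$ is not a square. Then $\theta_h$
restricts to a nowhere vanishing form on the line $y_h=0$, which settles
the points lying on one line. For the six points on two lines, choose a
linear form $\ell$ none of whose translates $\ell_h$ vanishes at these
points. Replacing $q$ by $q+\lambda^2\ell^2$ adds
$\lambda\ell_h(P)dy_h$ to $\theta_h$. For general $\lambda$ the two forms
become independent.

So we may assume that $Y$ is a smooth intersection of four quadrics in
$\bP^6$. Then $\omega_Y=\sO_Y(1)$, and $S=Y/G$ is minimal of general type
with $K^2=2$ and $\chi=1$. Since $H^0$ and $H^1$ of $\sO_Y(-1)$ vanish,
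the Hochschild-Serre spectral sequence gives $H^1(S,\sO_S(-K))=0$. Hence
$P_2=3$. The group $G$ has no non-trivial character in $k^*$, so the
$G$-linearization of $\omega_Y$ is unique. The sums $y_h+y_{h'}$ are
invariant on $Y$ and span a two-dimensional subspace of $H^0(K)$. Its
symmetric square is all of $H^0(2K)$, and the image of $\varphi_2$ is a
conic.
\end{exmp}

\begin{exmp}\label{E:3}
Let $p=3$, and let
$$a=t^5(a_0+a_1t),\qquad b=t^6(b_0+b_1t+b_2t^2)$$
have general coefficients. In $\bA^1\times\bP^4$, with coordinates $t$
and $(e:u:w:x:y)$, consider
\begin{equation}\label{eq1}
\begin{aligned}
w^2&=e^2+eu,\\
eu&=wx+wy+x^2+ae^2,\\
u^2&=x^2-xy-y^2+be^2 .
\end{aligned}
\end{equation}
In the coordinates $s=1/t$ and $(u',w',x',y')=(s^4u,s^2w,s^3x,s^4y)$
these equations become
\begin{equation}\label{eq2}
\begin{aligned}
w'^2&=s^4e^2+eu',\\
s^2eu'&=sw'x'+w'y'+x'^2+(a_1+a_0s)e^2,\\
u'^2&=s^2x'^2-sx'y'-y'^2+(b_2+b_1s+b_0s^2)e^2 .
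\end{aligned}
\end{equation}
The two charts define a projective scheme $f:Y\to\bP^1$. The hyperplane
$e=0$ meets each fibre in the two points $w=x=u^2+y^2=0$, where the
Jacobian matrix of the fibre has rank three. So the fibres are complete
intersection curves of arithmetic genus $5$, and
$\dv(e)=4(\Sigma_1+\Sigma_2)$ for two sections $\Sigma_i$.

Let $\iota$ change the signs of $w,x,y$. It exchanges the $\Sigma_i$. A
fixed point would require $(a(t),b(t))=(-1,1)$, or $s=a_1=0$, so $\iota$
acts freely. The fibres of $T=Y/\iota\to\bP^1$ have arithmetic genus
$3$. Each of their components meets the image $\Sigma$ of the $\Sigma_i$,
which is a section through smooth points. Hence they are integral.

\smallskip
{\em The surface $Y$ is smooth over $t\neq0$.} For $s=0$ and $e=1$ the
fibre is
$$w'y'+x'^2=-a_1,\qquad w'^4+y'^2=b_2.$$
The Jacobian minor for $w',y'$ is $2y'^2-w'^4=-b_2$, so this fibre is
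smooth. For finite $t$ and $e=1$, eliminating $u$ turns (\ref{eq1}) into
$g(w,x,y)=(a(t),b(t))$, where
$$g=\big(w^2-1-wx-wy-x^2,\ (w^2-1)^2-x^2+xy+y^2\big).$$
The general fibre of $g$ is smooth, since that of $f$ is. Over the
complement of $(-1,1)$ all fibres of $g$ are reduced curves, by the
argument given above. There the critical locus of $g$ thus has dimension
at most one, and $dg\neq0$, since the first component of $g$ is critical
only at the origin. For $t_0\neq0$ the values of $a$, $b$ and their first
derivatives at $t_0$ can be prescribed freely. So for a critical point
$Q$ it takes three independent conditions on the coefficients for $Y$ to
be singular at $(t_0,Q)$. These pairs depend on at most two parameters,
and the assertion follows.

\smallskip
{\em The fibre $t=0$.} Consider the point $e=w=1$, $u=x=y=t=0$, and put
$n=wy-x^2$. In characteristic $3$ the first two equations give
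$$(w+x)^2=1+n+a,\qquad u=wx-x^2+n+a.$$
So $t,x,n$ are local coordinates on the threefold they define. Give them
the weights $1,1,3$, and write $O(j)$ for terms of weight at least $j$.
Then $w=1-x-n+O(5)$, and
\begin{align*}
u&=x+x^2+n-nx+a+O(6),\\
y&=(x^2+n)/w=x^2+x^3+x^4+x^5+n(1+x-x^2)+O(6).
\end{align*}
Modulo $O(7)$ one obtains
\begin{align*}
u^2-x^2&=-x^3+x^4-nx+nx^3+n^2-ax,\\
xy&=x^3+x^4+x^5+x^6+nx+nx^2-nx^3,\\
y^2&=x^4-x^5-nx^2+nx^3+n^2 .
\end{align*}
In the sum all terms of weight less than $6$ cancel, and the third
equation reads
$$(n+x^3)^2+x^6+a_0t^5x+b_0t^6=O(7).$$
The binary sextic has distinct roots, as $a_0\neq0$. So at this point $T$
is formally a double cover of the $(x,t)$-plane, branched along a curve
with an ordinary sextuple point not tangent to $t=0$. The fibre has a
singularity of type $A_5$, with $\delta$-invariant $3$. Being integral of
arithmetic genus $3$, it is rational and has no other singular point.

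Let $\tau:\widetilde T\to T$ be the canonical resolution of this double
cover singularity, obtained by one blowing up of the plane. Its
exceptional curve $\Gamma$ is smooth of genus $2$, and
$$K_{\widetilde T}=\tau^*K_T-2\Gamma,\qquad
\chi(\sO_{\widetilde T})=\chi(\sO_T)-3.$$
The fibre over $t=0$ is $\Gamma+R$, where $R$ is a smooth rational curve
with $R\cdot\Gamma=2$. Hence $R^2=-2$. The section $\Sigma$ meets $R$.

\smallskip
{\em The invariants.} Let $\Omega$ be the Poincar\'e residue of
$dt\,du\,dw\,dx\,dy$ along (\ref{eq1}) in the chart $e=1$, and define
$\Omega'$ likewise for (\ref{eq2}). Over its affine line, each has the
divisor $\dv(e)$. The three equations were multiplied by $s^4$, $s^6$ and
$s^8$, so
$$\Omega=\pm s^{-2-13+18}\,\Omega'=\pm s^3\,\Omega'.$$
The basis $\Omega,u\Omega,w\Omega,x\Omega,y\Omega$ shows that
$$f_*\omega_Y=\sO(3)\oplus\sO(-1)\oplus\sO(1)\oplus\sO\oplus\sO(-1).$$
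Since $R^1f_*\omega_Y=\sO(-2)$, we get $\chi(\sO_Y)=8$. Hence
$\chi(\sO_T)=4$ and $\chi(\sO_{\widetilde T})=1$.

The form $\Omega^2$ descends to $T$ and gives $2K_T\sim6F+8\Sigma$, where
$F$ is a general fibre. Adjunction yields $\Sigma^2=-1$, and
$$2K_{\widetilde T}\sim6F+8\Sigma-4\Gamma\sim2F+8\Sigma+4R.$$
Contract $\Sigma$ and then $R$. On the resulting smooth surface $S$ the
image of $F$ is irreducible, has square $2$ and moves in a linear pencil.
Twice this image is a bicanonical divisor. So $S$ is minimal of general
type, with $K^2=2$ and $\chi=1$. By (\ref{RR}), $P_2=3$, and therefore
$|2K|$ is composed with the pencil.
\end{exmp}

The last example is an inseparable double cover whose algebra does not
split as a module. Covers of this kind are studied in \cite{Ek}, where
surfaces with $H^1(-K)\neq0$ are also constructed (Proposition I.2.14).

\begin{exmp}\label{E:Bom}
Let $p=2$, and let $W\subset\bP(1,1,1,2)$ be given by
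$$y^2=s(x^3+t^3).$$
Its singular points are $o=\{x=t=y=0\}$ and three nodes on the curve
$D=\{s=y=0\}$, at which $D$ is not Cartier. One has
$\sO_W(2D)=\sO_W(1)=\omega_W^{-1}$ and $D^2=\frac12$. For a general
$f\in H^0(\sO_W(3))$, define double covers with underlying module
$\sO_W\oplus\sO_W(-3D)$ by
$$z_1^2=f+\frac{xs^4}{t^2}\ \mbox{ over }t\neq0,\qquad
z_2^2=f+\frac{ts^4}{x^2}\ \mbox{ over }x\neq0 .$$
Regard the function $y/(xt)$ as a section of $\sO_W(3D)$ over $xt\neq0$.
Its square is the section $s^3y^2/(xt)^2$ of $\sO_W(3)$, which is the
difference of the two right hand sides. So $z_2=z_1+y/(xt)$ glues the
pieces to a cover of $W\setminus\{o\}$.

Over the smooth locus the cover is locally $z^2=g(u,v)$. It is singular
only where $dg=0$, and there it has a node if the coefficient of $uv$ is
non-zero. At a given point, the vanishing of $dg$ and of this coefficient
imposes three independent conditions on $f$. Indeed $\sO_W(2)$ and
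$\sO_W(3)$ are very ample, and some section of $\sO_W(1)$ gives a local
parameter. So some section of $\sO_W(3)$ is a product of two independent
parameters. For general $f$ only nodes occur.

At a node of $W$ one has $f\neq0$. The module $\sO_W(-3D)$ has two local
generators there, and their products generate the maximal ideal of $W$.
So the cover is smooth over these points.

Let $\pi:X\to W$ be the normalization of $W$ in this cover. Near $o$ set
$s=1$, $\alpha=tz_1$ and $\beta=xz_2$. Then
$$\alpha^2=x+t^2f,\qquad\beta^2=t+x^2f,\qquad x\alpha+t\beta=y .$$
So $\sO_{W,o}[\alpha,\beta]$ is a local ring, finite over $\sO_{W,o}$,
whose maximal ideal is generated by $\alpha$ and $\beta$. It is regular,
hence it is the local ring of $X$. Thus $X$ has only nodes. The canonical
bundle formula (\cite{CD}, 0.1.3) gives
$K\sim\pi^*(K_W+3D)\sim\pi^*D$. So $X$ is a canonical model with $K^2=1$.

Taking the coefficient of $z_1$ defines an exact sequence
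$$0\longrightarrow H^0(W,mD)\longrightarrow H^0(X,mK)\longrightarrow
H^0(W,(m-3)D).$$
At $o$ the sheaf $\pi_*\sO_X$ is generated by
$1,\alpha,\beta,\alpha\beta$, with coefficients $0,t,x,y$. Hence all
sections in the image of the last map vanish at $o$. On the other hand
$h^0(W,D)=1$, since $s$ spans the linear forms vanishing on $D$, and
$o\notin D$. It follows that
$$H^0(X,mK)=H^0(W,mD)\qquad\mbox{for }1\leq m\leq4 .$$
So $\varphi_3$ and $\varphi_4$ factor through $\pi$ and are not
birational. Moreover $p_g=1$ and $P_4=h^0(\sO_W(2))=7$. By \ref{known},
(i), for $i=3$, one has $P_4=6+\chi$, whence $\chi=1$.
\end{exmp}

\end{document}
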